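\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\Irr{{\rm Irr}}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.25}

\title{The fusion rules for $V_{L_{2}}^{A_{4}}$ from two lattice subalgebras of $V_{L_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof of the fusion rules for $V_{L_{2}}^{A_{4}}$ is obtained by writing each irreducible module as a rational combination of at most two lattice modules.
\end{abstract}

\section{Introduction}

Let $L_2$ be the root lattice of type $A_1$. The orbifold $U=V_{L_2}^{A_4}$ is one of the three exceptional cases in the classification of rational vertex operator algebras with $c=1$ and positive conformal weights (see \cite{G,GR}). Dong and Jiang \cite{DJ} showed that $U$ is rational and $C_2$-cofinite and found its 21 irreducible modules. The fusion rules were then established by Dong, Jiang, Jiang, Jiao and Yu \cite[Theorem 5.2]{DJJJY}. Their proof proceeds case by case. It uses quantum dimensions, the fusion rules of $V_L^+$, explicit untwisted and twisted intertwining operators, and Verlinde sums over a table of part of the $S$-matrix. In this paper we prove the whole theorem by one short computation.

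The algebra $U$ lies in two lattice vertex operator algebras $V_{\Z\beta}$ and $V_{\Z\gamma}$, the fixed points of elements of order 2 and 3 in $A_4$. The key point is that, in the Grothendieck group, \emph{every} irreducible $U$-module is a rational combination of at most two of their irreducible modules. So the two lattice $S$-matrices give all characters of the fusion ring of $U$. The character table has only five types of rows and columns, and each fusion rule is the entrywise product of two rows of length five. Besides standard facts on lattice vertex operator algebras, we use only the classification in \cite{DJ}, Zhu's theorem \cite{Z} and the Verlinde formula \cite{V,H}. All three are also used in \cite{DJJJY}. We quote no result of \cite{DJJJY}, and we need no theory of quantum dimensions, no fusion rules of any other algebra, and no explicit intertwining operator.

The ingredients have the following sources. Expressing the exceptional orbifolds through lattice theories goes back to Ginsparg \cite{G} for partition functions, and is analogous to Artin's induction theorem. Dijkgraaf, Vafa, Verlinde and Verlinde \cite{DVVV} obtained the tetrahedral fusion rules in physics from the modular behaviour of $q$-characters. Our argument follows the same philosophy, but inequivalent $U$-modules can have equal $q$-characters, so we need isomorphisms of modules and Zhu's trace functions. Entries of the $S$-matrix are computed by restriction from $V_{\Z\gamma}$ in \cite[Lemma 5.1]{DJJJY}. Restriction is also used by Zhang and Wu \cite{ZW} and, together with quantum dimensions, by Liao \cite{Lia} for $V_{L_2}^{S_4}$. What we add is that $V_{\Z\beta}$ and $V_{\Z\gamma}$ together make all the other tools unnecessary, and a form of the character table that removes the Verlinde sums. The general orbifold $S$-matrix formula of \cite{DRX} and the twisted quantum doubles of \cite{MN} are not needed.

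Three formulas in the arXiv version of \cite[Theorem 5.2]{DJJJY} have incorrect indices. We prove them in corrected form, and Remark \ref{misprints} shows that the changes are forced.

Section 2 recalls the $S$-matrix and the Verlinde formula. In Section 3 we decompose the lattice modules as $U$-modules. The character table is computed in Section 4 and the fusion rules in Section 5. The appendix rewrites the rules for the twisted sectors in the notation of \cite{DJJJY}.

\section{Basics}

In this section $V$ is a simple, rational, $C_2$-cofinite, self-dual vertex operator algebra of CFT type, and $\Irr(V)$ is the finite set of its irreducible modules up to isomorphism. We write $[M:N]$ for the multiplicity of $N\in\Irr(V)$ in a $V$-module $M$, and identify $M$ with the formal sum $\sum_N[M:N]N$. The fusion rules are the numbers $[M^1\boxtimes M^2:M^3]$ for $M^1,M^2,M^3\in\Irr(V)$.

For $v\in V$ and $\tau$ in the upper half plane, put
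\[
Z_M(v,\tau)={\rm tr}_M\,o(v)q^{L(0)-c/24},\qquad q=e^{2\pi i\tau},
\]
where $o(v)$ is the weight-preserving mode of $v$. Let $L[0]=L(0)+\sum_{j\ge1}\frac{(-1)^{j-1}}{j(j+1)}L(j)$.

\begin{theorem}[\cite{Z,DLM2}]\label{zhu}
The functions $Z_M(v,\tau)$, $M\in\Irr(V)$, of the two variables $v,\tau$ are linearly independent. There is an invertible matrix $S$ such that
\begin{equation}\label{S}
Z_M(v,-1/\tau)=\tau^{p}\sum_{N\in\Irr(V)}S_{M,N}Z_N(v,\tau)\qquad\text{whenever }L[0]v=pv.
\end{equation}
\end{theorem}

We extend $S_{M,N}$ linearly in $M$, so that (\ref{S}) holds for reducible $M$ too. We use the Verlinde formula in its diagonal form.

\begin{theorem}[\cite{V,H}]\label{verlinde}
All $S_{V,N}$ are nonzero, and the functions
\[
\chi(M):\Irr(V)\to\C,\qquad N\mapsto S_{M,N}/S_{V,N}
\]
satisfy $\chi(M^1\boxtimes M^2)=\chi(M^1)\chi(M^2)$.
\end{theorem}

The linear map $\chi$ is injective because $S$ is invertible. Hence
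\begin{equation}\label{test}
M^1\boxtimes M^2\cong M\quad\Longleftrightarrow\quad\chi(M^1)\chi(M^2)=\chi(M).
\end{equation}

Let $(\lambda,\lambda)=d$ be a positive even integer. The lattice vertex operator algebra $V_{\Z\lambda}$ satisfies our assumptions, and its irreducible modules are $M_r=V_{\Z\lambda+\frac rd\lambda}$ for $r\in\Z/d\Z$ \cite{FLM,D,DLM1}. They are distinguished by the spectrum $r+d\Z$ of $\lambda(0)$. The $S$-matrix is $(d^{-1/2}e^{-2\pi irs/d})_{r,s}$. This is the classical transformation law of theta functions \cite[\S5]{EZ}, applied to $v=\mathbf 1$ and $v=\lambda(-1)\mathbf 1$, two vectors on which the $Z_{M_r}$ are already linearly independent.

\begin{lemma}\label{restriction}
Suppose that $V$ is a subalgebra of $V_{\Z\lambda}$ with the same Virasoro element, and regard the $M_r$ as $V$-modules. Then the $S$-matrix of $V$ satisfies
\[
\sqrt d\,S_{M_r,N}=\sum_{s\in\Z/d\Z}e^{-2\pi irs/d}\,[M_s:N],\qquad N\in\Irr(V).
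\]
\end{lemma}

\begin{proof}
The two algebras have the same operator $L[0]$. For $v\in V$ with $L[0]v=pv$, formula (\ref{S}) for $V_{\Z\lambda}$ gives
\[
Z_{M_r}(v,-1/\tau)=\frac{\tau^p}{\sqrt d}\sum_s e^{-2\pi irs/d}\sum_{N\in\Irr(V)}[M_s:N]Z_N(v,\tau).
\]
Compare this with (\ref{S}) for $V$, using the linear independence of the $Z_N$.
\end{proof}

\section{The vertex operator algebra $V_{L_2}^{A_4}$}

\subsection{Construction and irreducible modules}

Let $L_2=\Z\alpha$ with $(\alpha,\alpha)=2$, and let $\mathcal V=V_{L_2}\oplus V_{L_2+\frac12\alpha}$. The zero modes of $(V_{L_2})_1\cong sl_2(\C)$ exponentiate to an action of $SL_2(\C)$ on $\mathcal V$. It fixes the Virasoro element and satisfies $gY(v,z)g^{-1}=Y(gv,z)$ for $v\in V_{L_2}$. Take the orthonormal basis
\[
x^1=\tfrac1{\sqrt2}\alpha(-1)\mathbf 1,\qquad x^2=\tfrac1{\sqrt2}(e^\alpha+e^{-\alpha}),\qquad x^3=\tfrac i{\sqrt2}(e^\alpha-e^{-\alpha})
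\]
of $(V_{L_2})_1$, and set
\[
h=\tfrac1{3\sqrt6}(x^1+x^2-x^3),\qquad \sigma=e^{2\pi ih(0)},\qquad \tau_j=e^{\pi ix^j(0)/\sqrt2}\quad(j=1,2,3).
\]
Then $\sigma$ and the $\tau_j$ generate the binary tetrahedral group $G\cong SL(2,3)$. It acts on $V_{L_2}$ through $G/\{\pm1\}=A_4$, with fixed points $U=V_{L_2}^{A_4}$. On $V_{L_2}$, the element $\tau_2$ is the usual lift of the isometry $-1$.

From now on $k,l,m\in\Z/3\Z$ and $\epsilon=e^{2\pi i/6}$. The irreducible $G$-modules are the characters $E_1^k$, the products $E_2^k=E_1^k\otimes\C^2$ with the natural module, and the adjoint module $E_3$. The eigenvalues of $\sigma$ and $\tau_1$ on them are:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $E_1^k$ & $E_2^k$ & $E_3$\\ \hline
$\sigma$ & $\epsilon^{2k}$ & $\epsilon^{2k-1},\ \epsilon^{2k+1}$ & $1,\ \epsilon^2,\ \epsilon^4$\\ \hline
$\tau_1$ & $1$ & $i,\ -i$ & $1,\ -1,\ -1$\\ \hline
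\end{tabular}
\end{center}
All of them occur in $\mathcal V$, since every irreducible $SL_2(\C)$-module does. As $G$ commutes with $U$, the multiplicity spaces in
\begin{equation}\label{isotypic}
\mathcal V=\bigoplus_k (J_k\otimes E_1^k)\ \oplus\ \bigoplus_k (D_k\otimes E_2^k)\ \oplus\ (P\otimes E_3)
\end{equation}
are nonzero $U$-modules, and $J_0=U$.

Let $\beta=2\alpha$, so $(\beta,\beta)=8$, and put
\[
B_a=V_{\Z\beta+\frac a8\beta},\qquad a\in\Z/8\Z.
\]
The element $\tau_1$ acts on the Fock space of $e^{n\alpha/2}$ as $i^n$, so its $i^n$-eigenspace in $\mathcal V$ is $B_{2n}$. In particular $U\subset V_{\Z\beta}$, and $V_{\Z\beta+\frac14\beta}\cong D_0\oplus D_1\oplus D_2$. Since $\tau_2$ is $1$ on $E_1^k$ and $-1$ on the $\tau_1$-fixed line of $E_3$, the modules in (\ref{isotypic}) are, in the notation of \cite{DJJJY},
\begin{equation}\label{names}
J_k=(V_{\Z\beta}^+)^k,\qquad D_k=V^k_{\Z\beta+\frac14\beta},\qquad P=V_{\Z\beta}^-.
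\end{equation}

The twisted sectors are built with Li's operator \cite{L}
\[
\Delta(h,z)=z^{h(0)}\exp\Big(\sum_{n\ge1}\frac{h(n)}{-n}(-z)^{-n}\Big).
\]
The $\sigma$-twisted modules $W_{\sigma,1}$ and $W_{\sigma,2}$ are the spaces $V_{L_2}$ and $V_{L_2+\frac12\alpha}$ with the vertex operators $Y(\Delta(h,z)v,z)$. Using $-h$ in place of $h$ gives $W_{\sigma^2,1}$ and $W_{\sigma^2,2}$.

\begin{theorem}[\cite{DJ}]\label{classification}
The algebra $U$ is simple, rational, $C_2$-cofinite, self-dual and of CFT type. For $i,j=1,2$, the $U$-module $W_{\sigma^i,j}$ is a direct sum of three irreducible modules $W^0_{\sigma^i,j}$, $W^1_{\sigma^i,j}$, $W^2_{\sigma^i,j}$. Their lowest weights are, in this order, $\frac1{36},\frac{25}{36},\frac{49}{36}$ for $j=1$ and $\frac19,\frac49,\frac{16}9$ for $j=2$. The 21 modules
\[
J_k,\quad D_k,\quad P,\quad B_1,\quad B_3,\quad W^k_{\sigma^i,j}
\]
form a complete list of inequivalent irreducible $U$-modules.
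\end{theorem}

\subsection{Realization by lattice modules}

Since $(6h,6h)=2$, some element of $SL_2(\C)$ sends $\alpha(-1)\mathbf 1$ to $6h$. Transporting the lattice construction by this element, we may write $V_{L_2}=V_{\frac13\Z\gamma}$ and $\mathcal V=V_{\frac16\Z\gamma}$, where
\[
\gamma=18h,\qquad(\gamma,\gamma)=18,\qquad(h,\gamma)=1.
\]
Put
\[
C_r=V_{\Z\gamma+\frac r{18}\gamma},\qquad r\in\Z/18\Z.
\]
The element $\sigma$ acts on the Fock space of $e^{n\gamma/6}$ as $\epsilon^n$, so its $\epsilon^n$-eigenspace in $\mathcal V$ is $C_{3n}$. In particular $U\subset V_{\Z\gamma}$.

Write $J=J_0\oplus J_1\oplus J_2$ and $D=D_0\oplus D_1\oplus D_2$. Parts (\ref{Cbranch}) and (\ref{W}) of the next proposition are Propositions 3.6 and 3.7 of \cite{DJJJY}, which we prove again.

\begin{proposition}\label{branching}
There are isomorphisms of $U$-modules
\begin{gather}
B_0\cong J\oplus P,\qquad B_2\cong D,\qquad B_4\cong2P,\qquad B_{-a}\cong B_a,\label{Bbranch}\\
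C_{6k}\cong J_k\oplus P,\qquad C_{6k+3}\cong D_k\oplus D_{k+1},\label{Cbranch}\\
W^k_{\sigma,1}\cong C_{1-6k},\quad W^k_{\sigma,2}\cong C_{6k-2},\quad W^k_{\sigma^2,1}\cong C_{6k-1},\quad W^k_{\sigma^2,2}\cong C_{2-6k}.\label{W}
\end{gather}
\end{proposition}

\begin{proof}
The formulas for $B_0,B_2,B_4$ and (\ref{Cbranch}) follow by taking the eigenspaces of $\tau_1$ and $\sigma$ in (\ref{isotypic}). Composing the action of $V_{\Z\beta}$ on $B_a$ with $\tau_2$ changes the sign of $\beta(0)$ and does not change the action of $U$. Thus $B_{-a}\cong B_a$.

The operator $\Delta(h,z)$ and its inverse $\Delta(-h,z)$ preserve $V_{\Z\gamma}[z,z^{-1}]$. So $C_{3n}\subset\mathcal V$ is still an irreducible $V_{\Z\gamma}$-module under $Y(\Delta(\pm h,z)\,\cdot\,,z)$. Since $\Delta(\pm h,z)\gamma=\gamma\pm z^{-1}\mathbf 1$, the spectrum of $\gamma(0)$ is shifted by $\pm1$, and this module is $C_{3n\pm1}$. Therefore
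\[
W_{\sigma,1}\cong C_1\oplus C_{-5}\oplus C_7,\qquad W_{\sigma,2}\cong C_{-2}\oplus C_4\oplus C_{-8},
\]
and the same holds for $\sigma^2$ with each $C_r$ replaced by $C_{-r}$. By Theorem \ref{classification} these $U$-modules have length three, so the displayed summands are irreducible. The lowest weight of $C_r$ is $r^2/36$ for $|r|\le9$, which gives (\ref{W}).
\end{proof}

Thus $\Irr(U)$ consists of the five families
\begin{equation}\label{families}
J_m,\qquad D_m,\qquad P,\qquad B_b\ \ (b=1,3),\qquad C_n\ \ (n\in\Z/18\Z,\ 3\nmid n).
\end{equation}
The last two consist of lattice modules. For the first three, (\ref{Bbranch}) and (\ref{Cbranch}) give
\begin{equation}\label{key}
P=\tfrac12B_4,\qquad J_k=C_{6k}-\tfrac12B_4,\qquad D_k=B_2-C_{6k+9}.
\end{equation}

\section{Characters of the fusion ring of $V_{L_2}^{A_4}$}

We write a function on $\Irr(U)$ as a row of five entries, namely its values on the families (\ref{families}) in that order. The dependence on $m,b,n$ is recorded by
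\[
u=e^{-2\pi im/3},\qquad y=2\cos\tfrac{\pi b}4,\qquad w=e^{-2\pi in/18}.
\]
These numbers satisfy
\begin{equation}\label{relations}
u^3=1,\qquad y^2=2,\qquad 1+w^6+w^{12}=0,\qquad w^{18}=1.
\end{equation}

\begin{theorem}\label{table}
The map $\chi$ for $U$ is given by the following table.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $J_m$ & $D_m$ & $P$ & $B_b$ & $C_n$\\ \hline\hline
$\chi(J_k)$ & $1$ & $1$ & $1$ & $1$ & $w^{6k}$\\ \hline
$\chi(D_k)$ & $2$ & $-2$ & $2$ & $0$ & $-w^{6k+9}$\\ \hline
$\chi(P)$ & $3$ & $3$ & $3$ & $-1$ & $0$\\ \hline
$\chi(B_a)$, $a=1,3$ & $6$ & $0$ & $-2$ & $\pm y$ & $0$\\ \hline
$\chi(C_r)$, $3\nmid r$ & $4u^r$ & $-2(-u)^r$ & $0$ & $0$ & $w^r$\\ \hline\hline
$\chi(C_r)$, $3\mid r$ & $4$ & $4(-1)^r$ & $4$ & $0$ & $w^r$\\ \hline
\end{tabular}
\end{center}
The sign is $+$ for $a=1$ and $-$ for $a=3$. The last row records the reducible modules (\ref{Cbranch}).
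\end{theorem}

\begin{proof}
By Proposition \ref{branching}, the irreducible modules occur in the lattice modules exactly as follows: $J_m$ in $B_0$ and $C_{6m}$; $D_m$ in $B_{\pm2}$ and $C_{6m\pm3}$; $P$ in $B_0,B_4,C_0,C_{\pm6}$; $B_b$ in $B_{\pm b}$; and $C_n$ in $C_n$. All these multiplicities are one, except that $[B_4:P]=2$. So Lemma \ref{restriction} gives, for all $a$ and $r$,
\begin{align}
\sqrt8\,S_{B_a,\bullet}&=\big(1,\ \ 2\cos\tfrac{\pi a}2,\ \ 1+2(-1)^a,\ \ 2\cos\tfrac{\pi ab}4,\ \ 0\big),\label{SB}\\
\sqrt{18}\,S_{C_r,\bullet}&=\big(u^r,\ \ 2u^r\cos\tfrac{\pi r}3,\ \ 1+2\cos\tfrac{2\pi r}3,\ \ 0,\ \ w^r\big).\label{SC}
\end{align}
Since $U=C_0-\frac12B_4$ and $12\sqrt2=4\sqrt{18}=6\sqrt8$, we get
\[
12\sqrt2\,S_{U,\bullet}=4(1,2,3,0,1)-3(1,2,3,-2,0)=(1,2,3,6,4).
\]
Dividing $6$ times (\ref{SB}) and $4$ times (\ref{SC}) entrywise by this row yields
\begin{align*}
\chi(B_a)&=\big(6,\ \ 6\cos\tfrac{\pi a}2,\ \ 2+4(-1)^a,\ \ 2\cos\tfrac{\pi ab}4,\ \ 0\big),\\
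\chi(C_r)&=\big(4u^r,\ \ 4u^r\cos\tfrac{\pi r}3,\ \ \tfrac43(1+2\cos\tfrac{2\pi r}3),\ \ 0,\ \ w^r\big).
\end{align*}
This proves the last three rows, because $2\cos\frac{\pi r}3=-(-1)^r$ when $3\nmid r$. It also gives $\chi(B_2)=(6,-6,6,0,0)$ and $\chi(B_4)=(6,6,6,-2,0)$. The first three rows now follow from (\ref{key}).
\end{proof}

\section{Fusion rules}

Recall that $J=J_0\oplus J_1\oplus J_2$ and $D=D_0\oplus D_1\oplus D_2$. We also put
\[
B=B_1\oplus B_3,\qquad T_r=C_r\oplus C_{r+6}\oplus C_{r+12}\quad(3\nmid r).
\]
The fusion product is commutative, so the following list covers every pair of irreducible modules.

\begin{theorem}\label{main}
Let $k,l\in\Z/3\Z$ and $a\in\{1,3\}$, and let $r,s\in\Z/18\Z$ be prime to $3$. The irreducible $V_{L_2}^{A_4}$-modules have the fusion products
\begin{equation}\label{f1}
\begin{gathered}
J_k\boxtimes J_l=J_{k+l},\qquad J_k\boxtimes D_l=D_{k+l},\qquad J_k\boxtimes P=P,\\
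J_k\boxtimes B_a=B_a,\qquad J_k\boxtimes C_r=C_{r+6k},
\end{gathered}
\end{equation}
\begin{gather}
D_k\boxtimes D_l=J_{k+l}\oplus P,\qquad D_k\boxtimes P=D,\qquad D_k\boxtimes B_a=B,\label{f2}\\[3pt]
D_k\boxtimes C_r=C_{r+6k+3}\oplus C_{r+6k-3},\label{f3}\\[3pt]
P\boxtimes P=J\oplus2P,\qquad P\boxtimes B_a=B_a\oplus2B_{4-a},\qquad P\boxtimes C_r=T_r,\label{f4}\\[3pt]
B_a\boxtimes B_a=J\oplus P\oplus D\oplus2B,\qquad B_1\boxtimes B_3=2P\oplus D\oplus2B,\label{f5}\\[3pt]
B_a\boxtimes C_r=T_r\oplus T_{r+3},\label{f6}\\[3pt]
C_r\boxtimes C_s=\begin{cases}C_{r+s}\oplus B&\text{if }3\mid r+s,\\ C_{r+s}\oplus T_{r+s+3}&\text{if }3\nmid r+s.\end{cases}\label{f7}
\end{gather}
In the first case of (\ref{f7}), $C_{r+s}$ splits into two irreducible modules as in (\ref{Cbranch}).
\end{theorem}

\begin{proof}
By (\ref{test}), it is enough to multiply rows of the table in Theorem \ref{table}, using (\ref{relations}). Note that replacing $r$ by $r\pm3$ preserves $u^r$ and changes the sign of $(-u)^r$. Adding rows gives
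\begin{align*}
\chi(J)&=(3,3,3,3,0),&\chi(D)&=(6,-6,6,0,0),\\
\chi(B)&=(12,0,-4,0,0),&\chi(T_r)&=(12u^r,-6(-u)^r,0,0,0).
\end{align*}

\emph{Proof of (\ref{f1}):} Multiplication by $\chi(J_k)$ fixes the first four entries of a row and multiplies the last by $w^{6k}$. In each case this gives the row of the right side.

\emph{Proof of (\ref{f2}):}
\begin{align*}
\chi(D_k)\chi(D_l)&=(4,4,4,0,w^{6(k+l)})=\chi(J_{k+l})+\chi(P),\\
\chi(D_k)\chi(P)&=(6,-6,6,0,0)=\chi(D),\\
\chi(D_k)\chi(B_a)&=(12,0,-4,0,0)=\chi(B).
\end{align*}

\emph{Proof of (\ref{f3}):} Since $-w^9=w^3+w^{-3}$,
\[
\chi(D_k)\chi(C_r)=(8u^r,4(-u)^r,0,0,-w^{r+6k+9})=\chi(C_{r+6k+3})+\chi(C_{r+6k-3}).
\]

\emph{Proof of (\ref{f4}):}
\begin{align*}
\chi(P)^2&=(9,9,9,1,0)=\chi(J)+2\chi(P),\\
\chi(P)\chi(B_a)&=(18,0,-6,\mp y,0)=\chi(B_a)+2\chi(B_{4-a}),\\
\chi(P)\chi(C_r)&=(12u^r,-6(-u)^r,0,0,0)=\chi(T_r).
\end{align*}

\emph{Proof of (\ref{f5}):} We have $\chi(D\oplus2B)=(30,-6,-2,0,0)$, so
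\begin{align*}
\chi(B_a)^2&=(36,0,4,2,0)=\chi(J)+\chi(P)+\chi(D\oplus2B),\\
\chi(B_1)\chi(B_3)&=(36,0,4,-2,0)=2\chi(P)+\chi(D\oplus2B).
\end{align*}

\emph{Proof of (\ref{f6}):} $\chi(B_a)\chi(C_r)=(24u^r,0,0,0,0)=\chi(T_r)+\chi(T_{r+3})$.

\emph{Proof of (\ref{f7}):} With $t=r+s$ we have $\chi(C_r)\chi(C_s)=(16u^t,4(-u)^t,0,0,w^t)$. Therefore
\[
\chi(C_r)\chi(C_s)-\chi(C_t)=\begin{cases}(12,0,-4,0,0)=\chi(B)&\text{if }3\mid t,\\ (12u^t,6(-u)^t,0,0,0)=\chi(T_{t+3})&\text{if }3\nmid t.\end{cases}
\]
This proves all the formulas.
\end{proof}

\section{Appendix}

We match Theorem \ref{main} with \cite[Theorem 5.2]{DJJJY}. By (\ref{names}) and the definition of $B_a$, our products without a factor $C_r$ are the formulas (5.1)--(5.3), (5.5)--(5.7), (5.9), (5.10) and (5.12)--(5.14) of that paper. In the other products we substitute (\ref{W}) and (\ref{Cbranch}), noting that
\[
T_1=W_{\sigma,1},\qquad T_4=W_{\sigma,2},\qquad T_5=W_{\sigma^2,1},\qquad T_2=W_{\sigma^2,2}.
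\]
The result is the following, where $i,j\in\{1,2\}$ and $W_{\sigma^i,j}=\bigoplus_kW^k_{\sigma^i,j}$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|r@{$\;=\;$}l|c|}
\hline
\multicolumn{2}{|c|}{Fusion product} & Number in \cite{DJJJY}\\ \hline\hline
$J_k\boxtimes W^l_{\sigma^i,i}$ & $W^{l-k}_{\sigma^i,i}$ & (5.4)\\
$J_k\boxtimes W^l_{\sigma^i,3-i}$ & $W^{k+l}_{\sigma^i,3-i}$ & (5.4)\\
$D_k\boxtimes W^l_{\sigma^i,3-i}$ & $W^{2l-k}_{\sigma^i,i}\oplus W^{2l-k+1}_{\sigma^i,i}$ & (5.8)\\
$D_k\boxtimes W^l_{\sigma^i,i}$ & $W^{k-l}_{\sigma^i,3-i}\oplus W^{k-l+1}_{\sigma^i,3-i}$ & (5.8)\\
$P\boxtimes W^k_{\sigma^i,j}$ & $W_{\sigma^i,j}$ & (5.11)\\
$W^k_{\sigma^i,1}\boxtimes W^l_{\sigma^i,1}$ & $W_{\sigma^{3-i},1}\oplus W^{k+l}_{\sigma^{3-i},2}$ & (5.15), corrected\\
$W^k_{\sigma^i,2}\boxtimes W^l_{\sigma^i,2}$ & $W_{\sigma^{3-i},1}\oplus W^{1-k-l}_{\sigma^{3-i},2}$ & (5.16), corrected\\
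$W^k_{\sigma^i,1}\boxtimes W^l_{\sigma^i,2}$ & $W_{\sigma^{3-i},2}\oplus W^{l-k}_{\sigma^{3-i},1}$ & (5.17), corrected\\
$B_a\boxtimes W^k_{\sigma^i,j}$ & $W_{\sigma^i,1}\oplus W_{\sigma^i,2}$ & (5.18)\\
$W^k_{\sigma,j}\boxtimes W^l_{\sigma^2,j}$ & $J_{j(l-k)}\oplus P\oplus B_1\oplus B_3$ & (5.19)\\
$W^k_{\sigma,j}\boxtimes W^l_{\sigma^2,3-j}$ & $D_{-j(k+l)}\oplus D_{j(1-k-l)}\oplus B_1\oplus B_3$ & (5.20)\\ \hline
\end{tabular}
\end{center}

\begin{remark}\label{misprints}
In the arXiv version of \cite{DJJJY}, the only one we have compared, the last summands of (5.15), (5.16) and (5.17) are
\[
W^{-i(k+l)}_{\sigma^{3-i},2},\qquad W^{1+i(k+l)}_{\sigma^{3-i},2},\qquad W^{i(l-k)}_{\sigma^{3-i},2}.
\]
These cannot hold as printed. Taking contragredients preserves fusion rules and interchanges $W^k_{\sigma,j}$ with $W^k_{\sigma^2,j}$, so the upper indices cannot depend on $i$. Moreover, in either form of (5.15), $W^0_{\sigma^2,2}$ occurs in $W^0_{\sigma,1}\boxtimes W^0_{\sigma,1}$. By the symmetry of fusion rules, $W^0_{\sigma^2,1}$ must then occur in $W^0_{\sigma,1}\boxtimes W^0_{\sigma,2}$. This forces the change of lower index in (5.17).
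\end{remark}

\end{document}
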